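\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{amscd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\PO{\operatorname{PO}}
\def\Rad{\operatorname{Rad}}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\e{\varepsilon}

\title{Cotype of the dual does not make a $K$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is a reflexive Banach space $X$, with an unconditional finite-dimensional decomposition, whose dual has cotype 2 and which is not a $K$-space. That is, $X$ is the quotient by a line of a quasi-Banach space which is not locally convex. This answers in the negative Kalton's question of whether the $K$-spaces are exactly the Banach spaces whose duals have finite cotype.

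We also obtain a space which is not a $K$-space although both it and its dual have cotype 2. Finally, the Kalton--Roberts theorem turns out to be sharp: one can fail to be a $K$-space while the $m$-dimensional subspaces of the dual embed into $L_1$ with a distortion that tends to infinity as slowly as we please.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
A Banach space $X$ is a \emph{$K$-space} if every quasi-Banach space $Z$ containing a line $L$ with $Z/L$ isomorphic to $X$ is locally convex; equivalently, if $L$ is always complemented. Kalton \cite{k78}, Ribe \cite{ribe} and Roberts \cite{rob} independently solved the three-space problem for local convexity by proving that $\ell_1$ is not a $K$-space. Their examples are local, and they show that a $K$-space cannot contain the spaces $\ell_1^n$ uniformly complemented. By the Maurey--Pisier theorem \cite{mp} and duality, this says that \emph{the dual of a $K$-space has finite cotype}.

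There are two main results in the opposite direction. Spaces of nontrivial type are $K$-spaces \cite{k78}, and so are all quotients of $\mathscr L_\infty$-spaces, by a deep theorem of Kalton and Roberts \cite{kr}. These two classes have little in common besides the cotype of their duals. This led Kalton to the following problem; see \cite[Section 4]{k03}.

\medskip
\noindent{\bf Problem.} \emph{Is a Banach space a $K$-space if and only if its dual has finite cotype?}
\medskip

We refer to \cite[Chapter 5]{kpr} and \cite{cc} for the theory of $K$-spaces, and to \cite{bk} for its finite-dimensional side. To our knowledge the Problem has remained open, and every Banach space hitherto known not to be a $K$-space contains uniformly complemented copies of $\ell_1^n$.

\subsection{The plan of the paper}
We shall see that the answer is negative, even for cotype 2 and even within the class of finite-dimensional spaces.

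The method is the one used by Cabello S\'anchez, Garbuli\'nska-W\c egrzyn and Kubi\'s \cite{cgk} to build quasi-Banach spaces of almost universal disposition: solve a whole set of extension problems with a single push-out, repeat, and take the direct limit. Its use for controlling cotype is older. It goes back to Kislyakov \cite{kis} and Pisier \cite{p83}, and the spaces of Sections~\ref{sec:main} and~\ref{sec:sharp} are close relatives of those in \cite{p83} and \cite{bp}, respectively. What is new here is that a quasi-linear functional can be carried along such a construction. We do not extend Ribe's functional itself. We extend a rescaled and truncated version of its gradient, which is bounded and varies very slowly, and we allow it to vary faster at each step.

Section~\ref{sec:main} contains the statement of the main result, a criterion for not being a $K$-space, and the construction of the space. The extension procedure occupies Section~\ref{sec:key}, which completes the solution of the Problem.

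In Section~\ref{sec:both} we check that the direct limit can be given cotype 2 as well. In Section~\ref{sec:sharp} we change the extension problems and get spaces that miss the hypothesis of the Kalton--Roberts theorem by an arbitrarily small margin. Section~\ref{sec:closing} gathers some remarks and questions.

\subsection{Quasi-linear functionals and cotype}
All spaces are real. A map $F:X\to\R$ is \emph{quasi-linear} if $F(tx)=tF(x)$ for all $t\in\R$ and there is a constant $Q$ such that
$$
|F(x+x')-F(x)-F(x')|\leq Q(\|x\|+\|x'\|)\qquad(x,x'\in X).
$$
The least such constant is $Q(F)$. Let $\kappa(X)\in[0,\infty]$ be the infimum of those $\kappa$ for which every quasi-linear $F$ admits a linear, possibly discontinuous, map $\ell:X\to\R$ with $|F(x)-\ell(x)|\leq \kappa\, Q(F)\|x\|$ for all $x$. We rely on the following result of Kalton \cite[Section 3]{k78}; see also \cite[Chapter 5]{kpr}.
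\begin{quote}
\emph{A Banach space $X$ is a $K$-space if and only if $\kappa(X)<\infty$.}
\end{quote}
If $E$ is the range of a contractive projection on $X$, then $\kappa(E)\leq\kappa(X)$, as one sees by composing with the projection.

We write $\Omega_N=\{-1,1\}^N$, with the uniform probability. For $h:\Omega_N\to\R$ we put
$$
Rh=\big(\E\,\omega_kh(\omega)\big)_{k\leq N}\in\ell_2^N,
$$
so that $\|Rh\|_2\leq\|h\|_{L_2}$. The span of the coordinate functions in $L_1(\Omega_N)$ is denoted by $\Rad_N$. The \emph{cotype 2 constant} $C_2(X)$ is the least $C$ such that
$$
\sum_{k\leq N}\|x_k\|^2\leq C^2\;\E\Big\|\sum_{k\leq N}\omega_kx_k\Big\|^2
$$
for all finite families in $X$.

\subsection{Push-outs and direct limits}\label{sec:po}
Let $S$ be a closed subspace of a Banach space $B$ and $u:S\to X$ a contraction. The push-out is
$$
\begin{CD}
S@>>> B\\
@V u VV @VVV\\
X@>>>\PO
\end{CD}
\qquad\qquad \PO=(X\oplus_1B)/\{(us,-s):s\in S\}.
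$$
The lower arrow is an isometric embedding and the right one extends $u$. A set of such diagrams with the same $X$ is handled at once by taking $\ell_1$-sums in the upper row, as in \cite[Section 2]{cgk}.

If $X$ and $B$ are quotients of $\ell_1$-spaces, then $\PO$ is obtained by adding generators and relations. The direct limit of a sequence of these steps is thus of the form $\ell_1(\Gamma)/W$, and its dual is the space $W^\perp\subset\ell_\infty(\Gamma)$ of bounded solutions of all the relations. We shall work with this description throughout. The unit vectors of $\ell_1(\Gamma)$ are denoted by $e_\gamma$.

\section{Construction of the space}\label{sec:main}

Our principal result reads as follows.

\begin{theorem}\label{main}
There are finite-dimensional normed spaces $E_k$ such that $C_2(E_k^*)\leq 4$ for all $k$ and $\kappa(E_k)\to\infty$. Consequently, the $\ell_2$-sum of the spaces $E_k$ is a reflexive space whose dual has cotype 2 and which is not a $K$-space.
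\end{theorem}

The second sentence follows from the first, since an $\ell_2$-sum preserves a common bound for $C_2$ and each summand is contractively complemented. The $E_k$ will be quotients of one direct limit. Before building it, we explain how quasi-linear functionals will be produced.

A \emph{weight} on a set $\Gamma$ is a nonzero, nonnegative element $v$ of $\ell_1(\Gamma)$. We write $\|v\|$ for its norm and $v(A)=\sum_{\gamma\in A}v(\gamma)$.

\begin{definition}
Let $\mathscr C$ be a set of weights which is stable under multiplication by positive numbers. A family $(\Phi_v)_{v\in\mathscr C}$ in $\ell_\infty(\Gamma)$ is \emph{$\delta$-slow} if $\Phi_{tv}=\Phi_v$ for $t>0$ and
$$
\sum_{\gamma}v(\gamma)\,|\Phi_v(\gamma)-\Phi_{v'}(\gamma)|\leq\delta\|v'\|\qquad\text{whenever $v,v'\in\mathscr C$ and $v\leq v'$.}
$$
It is \emph{finite} if the set $\{\Phi_v:v\in\mathscr C\}$ is finite. It \emph{peaks} on a nonempty finite set $D\subset\Gamma$ if $\mathscr C$ contains the weights supported in $D$ and
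$$
\Phi_{e_\gamma}(\gamma)=1,\qquad \Phi_{1_D}(\gamma)=0\qquad(\gamma\in D).
$$
When $\mathscr C$ is not mentioned, it is the set of all weights.
\end{definition}

\begin{lemma}\label{criterion}
Let $X=\ell_1(\Gamma)/W$ and $0<\delta\leq1/24$. If $X^*=W^\perp$ contains a $\delta$-slow family that peaks on some set, then $\kappa(X)\geq 1/(48\delta)$.
\end{lemma}

\begin{proof}
Let $q:\ell_1(\Gamma)\to X$ be the quotient map. Choose preimages $f_x$ of the points $x\in X$ so that $\|f_x\|\leq2\|x\|$ and $f_{tx}=tf_x$. Put $F(x)=\Phi_{|f_x|}(x)$ for $x\neq 0$, and $F(0)=0$. Then $F$ is homogeneous. Slowness gives
\begin{equation}\label{compare}
|\Phi_{|f|}(qf)-\Phi_w(qf)|\leq\delta\|w\|\qquad(0\neq f\in\ell_1(\Gamma),\ w\geq|f|).
\end{equation}
Given $x,x'$, not both zero, take $w=|f_x|+|f_{x'}|+|f_{x+x'}|$. Then $\|w\|\leq4(\|x\|+\|x'\|)$, and $F$ differs from the linear functional $\Phi_w$ by at most $\delta\|w\|$ at each of $x$, $x'$ and $x+x'$. Hence $Q(F)\leq12\delta$.

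If $\|f\|=1$, then (\ref{compare}) with $w=|f|+|f_{qf}|$ yields $|F(qf)-\Phi_{|f|}(qf)|\leq6\delta$. Suppose the family peaks on $D$. Put $x_\gamma=qe_\gamma$ for $\gamma\in D$ and let $\bar x$ be the average of these vectors. Then $F(x_\gamma)\geq1-6\delta$ and $F(\bar x)\leq6\delta$, so
\begin{equation}\label{gap}
\frac1{|D|}\sum_{\gamma\in D}F(x_\gamma)-F(\bar x)\geq\frac12.
\end{equation}
The left-hand side vanishes for linear maps, and all the vectors involved lie in the unit ball. So if $\ell$ is linear and $|F-\ell|\leq d\|\cdot\|$, then $d\geq1/4$.
\end{proof}

We record three elementary ways of handling slow families.

\begin{remark}\label{handle}
(a) The sum of a $\delta$-slow and a $\delta'$-slow family is $(\delta+\delta')$-slow.

(b) If $\Phi$ is $\delta$-slow and $T$ is any map which moves each value of $\Phi$ by at most $\tau$ in $\ell_\infty(\Gamma)$, then $(T\Phi_v)$ is $(\delta+2\tau)$-slow. If the values of $\Phi$ form a bounded subset of a finite-dimensional space, we may let $T$ map them into a finite $\tau$-net chosen among them. We call this \emph{rounding within $\tau$}. It produces a finite family.

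(c) Let $P$ be a positive linear contraction on $\ell_1(\Gamma)$ and let
$$\mathscr C_P=\{v: v\text{ is a weight and }Pv\leq2v\}.$$
For a weight $w$ put $\bar w=\sum_{k\geq0}2^{-k}P^kw$. Then $\bar w\in\mathscr C_P$, $w\leq\bar w$ and $\|\bar w\|\leq2\|w\|$. Also, $w\leq w'$ implies $\bar w\leq\bar w'$. Hence, if $\Phi$ is $\delta$-slow on $\mathscr C_P$, then $(\Phi_{\bar w})$ is $2\delta$-slow on the set of all weights. If $\Phi$ peaks on $D$ and $P$ vanishes on $\ell_1(D)$, the new family peaks on $D$ too.
\end{remark}

The starting point is the gradient of Ribe's functional $\sum_\gamma f(\gamma)\log(|f(\gamma)|/\|f\|)$, suitably normalized. Here and below we use that
\begin{equation}\label{log}
s\log(s'/s)\leq s'\qquad(0<s\leq s').
\end{equation}

\begin{lemma}\label{ribe}
Let $\Delta$ be an infinite subset of $\Gamma$ and $\sigma>0$. There are a finite set $D\subset\Delta$ and a finite $\sigma$-slow family of functions $\Gamma\to[0,1]$ which vanish off $D$, and which peaks on $D$.
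\end{lemma}

\begin{proof}
Take $D\subset\Delta$ with $n\geq 2$ points. Put $\psi_v=0$ off $D$ and
$$
\psi_v(\gamma)=\frac1{\log n}\,\log^+\frac{n\,v(\gamma)}{\|v\|}\qquad(\gamma\in D).
$$
These functions take values in $[0,1]$, and the family peaks on $D$. If $v\leq v'$ and $v(\gamma)>0$, then
$$
|\psi_v(\gamma)-\psi_{v'}(\gamma)|\leq\frac1{\log n}\Big(\log\frac{v'(\gamma)}{v(\gamma)}+\log\frac{\|v'\|}{\|v\|}\Big).
$$
By (\ref{log}) the family is $(2/\log n)$-slow. Now replace each number $\psi_v(\gamma)$ by the largest multiple of $1/n$ not exceeding it. The resulting family is finite, still peaks on $D$, and is $(2/\log n+2/n)$-slow. Take $n$ large.
\end{proof}

We pass to the construction. Fix $\eta\in(0,1/4]$. Let $\Gamma_0=\Delta$ be a countably infinite set, and suppose $\Gamma_m$ has been defined. A \emph{block} of stage $m+1$ is a list
$$
b=(m+1;\ \gamma_1,\dots,\gamma_N;\ c_1,\dots,c_N),\qquad \gamma_k\in\Gamma_m,\quad c_k\in\mathbb Q,\quad\sum_kc_k^2\leq1,
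$$
where $N\geq1$ is arbitrary. For each such $b$ we take a new copy $\Omega_b=\{(b,\omega):\omega\in\Omega_N\}$ of $\Omega_N$, and we let $\Gamma_{m+1}$ be the disjoint union of $\Gamma_m$ and all these copies. Put $\Gamma=\bigcup_m\Gamma_m$, a countable set. Probability and expectation on $\Omega_b$ are written $\Prob_b$ and $\E_b$.

For $y\in\ell_\infty(\Gamma)$ and a block $b$ as above, define two vectors of $\ell_2^N$ by
$$
R_by=R\big(y(b,\cdot)\big),\qquad U_by=\eta\,\big(c_ky(\gamma_k)\big)_{k\leq N}.
$$
Note that $\|U_by\|_2\leq\eta\|y\|_\infty$. Let $W$ be the closed span in $\ell_1(\Gamma)$ of the vectors $\E\,\omega_ke_{(b,\omega)}-\eta c_ke_{\gamma_k}$, for all $b$ and $k$. Our space and its dual are
$$
X_\eta=\ell_1(\Gamma)/W,\qquad Y_\eta=X_\eta^*=\{y\in\ell_\infty(\Gamma):R_by=U_by\text{ for every block }b\}.
$$
In the language of Section~\ref{sec:po}, $X_\eta$ is the direct limit of a chain that starts at $\ell_1(\Delta)$. Each link is the simultaneous push-out of the inclusions $\Rad_N\subset L_1(\Omega_N)$ along the operators $\omega_k\mapsto\eta c_ke_{\gamma_k}$.

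\begin{lemma}\label{cotype}
$C_2(Y_\eta)\leq1/\eta$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_N\in Y_\eta$. Any points $\gamma_1,\dots,\gamma_N\in\Gamma$ and any rational vector $c$ in the unit ball of $\ell_2^N$ occur in some block $b$. Then
$$
\E\Big\|\sum_k\omega_ky_k\Big\|\geq\E\sum_k\omega_ky_k(b,\omega)=\sum_k(R_by_k)_k=\eta\sum_kc_ky_k(\gamma_k).
$$
The supremum of the right-hand side over all choices is $\eta(\sum_k\|y_k\|^2)^{1/2}$.
\end{proof}

To find elements of $Y_\eta$ we use the classical Riesz products
$$
\rho(\xi)(\omega)=\operatorname{Im}\prod_{k\leq N}(1+i\xi_k\omega_k)\qquad(\xi\in\ell_2^N,\ \|\xi\|_2\leq1).
$$

\begin{lemma}\label{riesz}
One has $R\rho(\xi)=\xi$, $\|\rho(\xi)\|_\infty\leq2$, and $\|\rho(\xi)-\rho(\xi')\|_{L_2}\leq3\|\xi-\xi'\|_2$.
\end{lemma}

\begin{proof}
The first assertion follows by expanding the product. Its modulus is $\prod_k(1+\xi_k^2)^{1/2}\leq\sqrt e$, which gives the second. The derivative of the product at $\xi$ in the direction $h$ is the product itself times
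$$
\sum_kh_k\frac{\xi_k+i\omega_k}{1+\xi_k^2}.
$$
The real and the imaginary part of this sum have $L_2$-norm at most $\|h\|_2$. Since $\sqrt{2e}\leq3$, the third assertion follows by integration along a segment.
\end{proof}

By scaling, every $\xi\in\ell_2^N$ equals $Rh$ for some $h$ with $\|h\|_\infty\leq2\|\xi\|_2$. It follows that approximate solutions of the relations are good enough.

\begin{lemma}\label{correct}
Let $y\in\ell_\infty(\Gamma)$ satisfy $\|R_by-U_by\|_2\leq d$ for every block $b$. Then there is $z\in Y_\eta$ which agrees with $y$ on $\Delta$ and has $\|z-y\|_\infty\leq4d$.
\end{lemma}

\begin{proof}
We define $h=z-y$ stage by stage, starting with $h=0$ on $\Delta$. Suppose $|h|\leq4d$ on $\Gamma_m$, and let $b$ be a block of stage $m+1$. The vector $\xi=U_bh+U_by-R_by$ is already defined and has norm at most $4\eta d+d\leq2d$. Choose $h$ on $\Omega_b$, bounded by $4d$, with $R_bh=\xi$. Then $R_bz=U_bz$.
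\end{proof}

\section{Slow families in the direct limit}\label{sec:key}

The Riesz products depend on $\xi$ in a Lipschitz way only with respect to the uniform probability of a block. A weight, however, may be concentrated on the few points where $\rho(\xi)$ and $\rho(\xi')$ are far apart. The next lemma removes such points. They are too few to matter for the relations, and a cut-off on a logarithmic scale is itself slow. It is essential that the constant $K(\tau)$ does not depend on $\mathscr G$.

\begin{lemma}\label{key}
Let $\tau\in(0,1)$ and $K(\tau)=e^{4/\tau}$. Let $\mathscr G$ be a finite set of functions from $\Gamma\setminus\Delta$ to $[-1,1]$. There is a $\tau$-slow family $(\chi_v)$ of functions from $\Gamma$ to $[0,1]$, vanishing on $\Delta$ and spanning a finite-dimensional space, such that for every weight $v$:
\begin{itemize}
\item[(a)] $\Prob_b(\chi_v\neq1)\leq\tau$ for every block $b$;
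\item[(b)] for every $g\in\mathscr G$,
$$
\sum_{\gamma\notin\Delta}v(\gamma)\chi_v(\gamma)|g(\gamma)|\leq K(\tau)\sum_bv(\Omega_b)\,\E_b|g|+\tau\|v\|.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $K=K(\tau)$. Partition $\Gamma\setminus\Delta$ into nonempty sets $A_1,\dots,A_r$ on each of which every $g\in\mathscr G$ oscillates by at most $\tau/(2K)$. Put $\beta=\tau/(2Kr)$. For a block $b$, let $p_b(i)$ be the least multiple of $\beta$ which is strictly larger than $\Prob_b(A_i\cap\Omega_b)$. Only finitely many vectors $p=(p(i))_{i\leq r}$ arise in this way. Let $T_p$ be the union of the sets $\Omega_b$ with $p_b=p$. The \emph{cells} $T_{p,i}=T_p\cap A_i$ form a finite partition of $\Gamma\setminus\Delta$. Whenever $p_b=p$ and $g\in\mathscr G$, we have
\begin{equation}\label{riemann}
\sum_ip(i)\sup_{A_i}|g|\leq\E_b|g|+\frac\tau{2K}+r\beta=\E_b|g|+\frac\tau K.
\end{equation}

Let $\theta:[-\infty,\infty)\to[0,1]$ be equal to $1$ up to $2/\tau$, equal to $0$ from $4/\tau$ on, and affine in between. Define $\chi_v=0$ on $\Delta$ and
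$$
\chi_v=\theta\big(\log t_v(p,i)\big)\quad\text{on }T_{p,i},\qquad\text{where}\quad t_v(p,i)=\frac{v(T_{p,i})}{v(T_p)\,p(i)}.
$$
If $v(T_p)=0$ we put $t_v(p,i)=0$. These functions are constant on the cells, so they span a finite-dimensional space. They do not change when $v$ is multiplied by a positive number.

Let $v\leq v'$. On a cell with $v(T_{p,i})>0$ we have
$$
|\chi_v-\chi_{v'}|\leq\frac\tau2\Big(\log\frac{v'(T_{p,i})}{v(T_{p,i})}+\log\frac{v'(T_p)}{v(T_p)}\Big).
$$
Multiplying by $v(T_{p,i})$, adding up and using (\ref{log}), we see that $(\chi_v)$ is $\tau$-slow.

If $\chi_v\neq1$ on $T_{p,i}$, then $p(i)\leq e^{-2/\tau}v(T_{p,i})/v(T_p)$. For a fixed $p$, the sum of these numbers $p(i)$ is at most $e^{-2/\tau}\leq\tau$. This proves (a).

If $\chi_v\neq0$ on $T_{p,i}$, then $v(T_{p,i})\leq Kv(T_p)p(i)$. Therefore
$$
\sum_{\gamma\in T_p}v(\gamma)\chi_v(\gamma)|g(\gamma)|\leq Kv(T_p)\sum_ip(i)\sup_{A_i}|g|
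\leq\sum_{b:\,p_b=p}v(\Omega_b)\big(K\,\E_b|g|+\tau\big),
$$
by (\ref{riemann}). Summing over $p$ gives (b).
\end{proof}

We can now transport the family of Lemma~\ref{ribe} to the direct limit.

\begin{proposition}\label{transport}
For every $\e>0$ there is a finite $\e$-slow family in $Y_\eta$ which peaks on a finite subset of $\Delta$.
\end{proposition}

\begin{proof}
We need two operations. For $s>0$ and $\|y\|_\infty\leq s$, let $\Lambda_sy$ be the function which vanishes on $\Delta$ and is given on each $\Omega_b$ by
$$
\Lambda_sy\,(b,\cdot)=\eta s\,\rho\big((c_ky(\gamma_k)/s)_{k\leq N}\big).
$$
By Lemma~\ref{riesz}, and since $\eta\leq1/4$,
\begin{gather}
\|\Lambda_sy\|_\infty\leq s/2,\qquad R_b\Lambda_sy=U_by,\label{lift1}\\
\E_b|\Lambda_sy-\Lambda_sy'|\leq\Big(\sum_kc_k^2\,|y(\gamma_k)-y'(\gamma_k)|^2\Big)^{1/2}.\label{lift2}
\end{gather}
Next, let $P$ be the positive contraction on $\ell_1(\Gamma)$ which kills $\ell_1(\Delta)$ and sends $e_{(b,\omega)}$ to $\sum_kc_k^2e_{\gamma_k}$. Until the last step, our families are indexed by $\mathscr C_P$.

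\smallskip
\emph{Choice of the parameters.} Let $\delta=\min(\e,1)/34$ and fix $J\geq1$ with $2^{-J}\leq\delta$. Put $\sigma_J=\delta/(J+1)$. For $j=J-1,\dots,0$, in this order, choose first $\tau_j\in(0,1)$ and then $\sigma_j\in(0,\sigma_{j+1}]$ so small that
\begin{equation}\label{param}
2\sqrt{\tau_j}\leq\delta/J,\qquad 4\tau_j+2K(\tau_j)\sqrt{\sigma_j}\leq\sigma_{j+1}.
\end{equation}

\smallskip
\emph{The induction.} We construct families $\Phi^0,\dots,\Phi^J$ such that:
\begin{enumerate}
\item $\Phi^j$ is finite and $\sigma_j$-slow, and $\|\Phi^j_v\|_\infty\leq2^{-j}$;
\item $\Phi^0$ peaks on a finite set $D\subset\Delta$ and its values vanish off $D$, while the values of $\Phi^j$ vanish on $\Delta$ for $j\geq1$;
\item $\|R_b\Phi^{j+1}_v-U_b\Phi^j_v\|_2\leq\delta/J$ for all $b$, all $v$ and all $j<J$.
\end{enumerate}
Lemma~\ref{ribe} provides $\Phi^0$. Suppose $\Phi^j$ is given, with $j<J$, and write $\Lambda=\Lambda_{2^{-j}}$. The functions $\Lambda\Phi^j_v-\Lambda\Phi^j_{v'}$ form a finite set $\mathscr G$ and are bounded by $1$. Let $(\chi_v)$ be given by Lemma~\ref{key} for $\mathscr G$ and $\tau_j$, and put
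$$
\Psi_v=\chi_v\cdot\Lambda\Phi^j_v.
$$
These functions vanish on $\Delta$, are bounded by $2^{-j-1}$, and span a finite-dimensional space. We let $\Phi^{j+1}$ be the result of rounding $\Psi$ within $\tau_j$.

By (\ref{lift1}) and Lemma~\ref{key}(a),
$$
\|R_b\Phi^{j+1}_v-U_b\Phi^j_v\|_2\leq\|\Phi^{j+1}_v-\Lambda\Phi^j_v\|_{L_2(\Omega_b)}\leq\tau_j+\sqrt{\tau_j}\leq\delta/J,
$$
which is (3). It remains to check slowness. Let $v\leq v'$ be in $\mathscr C_P$ and put $y=\Phi^j_v$, $y'=\Phi^j_{v'}$ and $g=\Lambda y-\Lambda y'$. We use (\ref{lift2}) and the Cauchy--Schwarz inequality, and then the bounds $Pv\leq2v$ and $|y-y'|\leq2$:
\begin{align*}
\sum_bv(\Omega_b)\,\E_b|g|&\leq\|v\|^{1/2}\Big(\sum_\gamma(Pv)(\gamma)\,|y(\gamma)-y'(\gamma)|^2\Big)^{1/2}\\
&\leq2\|v\|^{1/2}\Big(\sum_\gamma v(\gamma)\,|y(\gamma)-y'(\gamma)|\Big)^{1/2}\leq2\sqrt{\sigma_j}\,\|v'\|.
\end{align*}
Since $|\Psi_v-\Psi_{v'}|\leq\chi_v|g|+|\chi_v-\chi_{v'}|$, Lemma~\ref{key} yields
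$$
\sum_\gamma v(\gamma)\,|\Psi_v(\gamma)-\Psi_{v'}(\gamma)|\leq\big(2K(\tau_j)\sqrt{\sigma_j}+2\tau_j\big)\|v'\|.
$$
Rounding adds at most $2\tau_j$ to this constant. By (\ref{param}), $\Phi^{j+1}$ is $\sigma_{j+1}$-slow.

\smallskip
\emph{Conclusion.} The family $S_v=\sum_{j=0}^J\Phi^j_v$ is finite and $\delta$-slow, and it peaks on $D$. As $R_b\Phi^0_v=0$, we have
$$
R_bS_v-U_bS_v=\sum_{j<J}\big(R_b\Phi^{j+1}_v-U_b\Phi^j_v\big)-U_b\Phi^J_v,
$$
and this vector has norm at most $2\delta$. By Lemma~\ref{correct}, each of the finitely many values of $S$ can be moved into $Y_\eta$, by at most $8\delta$ and without changing it on $\Delta$. We obtain a finite $17\delta$-slow family in $Y_\eta$, indexed by $\mathscr C_P$, which peaks on $D$. Remark~\ref{handle}(c) turns it into a $34\delta$-slow family indexed by all weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\eta=1/4$. For $k\geq1$, let $G_k\subset Y_\eta$ be the linear span of the family given by Proposition~\ref{transport} for $\e=1/(48k)$. Let $E_k$ be the quotient of $\ell_1(\Gamma)$ by the common kernel of the elements of $G_k$. Since $G_k$ is finite-dimensional, $E_k^*=G_k$ isometrically. Thus $C_2(E_k^*)\leq4$ by Lemma~\ref{cotype}, and $\kappa(E_k)\geq k$ by Lemma~\ref{criterion}.
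\end{proof}

\section{Cotype 2 on both sides}\label{sec:both}

Lemma~\ref{criterion} and Proposition~\ref{transport} also show that $X_\eta$ itself is not a $K$-space. For small $\eta$ this space has one more property.

\begin{theorem}\label{both}
There is a separable Banach space $X$ such that $X$ and $X^*$ have cotype 2 and $X$ is not a $K$-space.
\end{theorem}

That cotype 2 survives push-outs of this kind is a discovery of Pisier \cite{p83}. We give a direct proof of the case we need, by means of an interpolation problem in two variables.

\begin{lemma}\label{two}
There is a constant $C_0\geq4$ with the following property. Let $A:\Omega_N\to\ell_2^M$ and $B:\Omega_M\to\ell_2^N$ take values in the unit balls, and assume that
\begin{equation}\label{compatible}
\E\,\omega_kA_l(\omega)=\E\,\omega'_lB_k(\omega')\qquad(k\leq N,\ l\leq M).
\end{equation}
Then there is $z:\Omega_N\times\Omega_M\to[-C_0,C_0]$ such that $R\big(z(\omega,\cdot)\big)=A(\omega)$ and $R\big(z(\cdot,\omega')\big)=B(\omega')$ for all $\omega$ and $\omega'$.
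\end{lemma}

\begin{proof}
The letter $C$ stands for absolute constants, and $t\geq2$ will be fixed later. Let $m_{kl}$ be the common value in (\ref{compatible}). Put
$$
a=\sum_lA_l(\omega)\omega'_l,\qquad a'=\sum_kB_k(\omega')\omega_k,\qquad f=a+a'-\sum_{k,l}m_{kl}\,\omega_k\omega'_l.
$$
Then $f(\omega,\cdot)=a(\omega,\cdot)+\sum_k\omega_kd_k$, where $d_k$ is the component of $B_k$ orthogonal to the coordinate functions in $L_2(\Omega_M)$. In particular $R(f(\omega,\cdot))=A(\omega)$ and $\sum_k\|d_k\|_{L_2}^2\leq1$. By Khintchine's inequality in Hilbert space, with exponent 8, the set
$$
I=\{\omega:\|f(\omega,\cdot)\|_{L_2}>t\}
$$
has probability at most $Ct^{-8}$. Symmetrically, $R(f(\cdot,\omega'))=B(\omega')$, and the set $I'=\{\omega':\|f(\cdot,\omega')\|_{L_2}>t\}$ has probability at most $Ct^{-8}$.

Consider the function which equals $f$ on $I^c\times I'^c$, $a$ on $I\times I'^c$, $a'$ on $I^c\times I'$, and $0$ on $I\times I'$. Let $z_0$ be obtained from it by replacing with $0$ all values of modulus larger than $t^4$.

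Fix $\omega$. Put $h=f(\omega,\cdot)$ if $\omega\notin I$, and $h=a(\omega,\cdot)$ if $\omega\in I$. In both cases $Rh=A(\omega)$ and $\|h\|_{L_2}\leq t$. The function $r=z_0(\omega,\cdot)-h$ is supported in $I'\cup\{|h|>t^4\}$, a set of probability at most $Ct^{-6}$. Moreover $|r|\leq|h|+t^41_{I'}$, so $\|r\|_{L_2}\leq Ct$. The dual form of Khintchine's inequality with exponent 4, followed by H\"older's inequality, gives
$$
\|R(z_0(\omega,\cdot))-A(\omega)\|_2=\|Rr\|_2\leq C\|r\|_{L_{4/3}}\leq C\,t^{-3/2}\,t=Ct^{-1/2}.
$$
The same bound holds for $\|R(z_0(\cdot,\omega'))-B(\omega')\|_2$. Fix $t$ so that it is at most $1/2$.

The errors $A(\omega)-R(z_0(\omega,\cdot))$ and $B(\omega')-R(z_0(\cdot,\omega'))$ again satisfy (\ref{compatible}). We may therefore iterate and sum a geometric series, which gives the lemma with $C_0=2t^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{both}]
Take $\eta=1/C_0$ and $X=X_\eta$. Only the cotype of $X$ remains to be proved. Let $x_1,\dots,x_M\in X$ satisfy $\sum_l\|x_l\|^2=1$. Choose $y_l\in Y_\eta$ with $\|y_l\|=\|x_l\|$ and $y_l(x_l)=\|x_l\|^2$. We claim that there are $z_{\omega'}\in Y_\eta$, for $\omega'\in\Omega_M$, such that
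\begin{equation}\label{claim}
\|z_{\omega'}\|\leq C_0\qquad\text{and}\qquad\E\,\omega'_lz_{\omega'}=y_l\quad(l\leq M).
\end{equation}
This suffices, since then
$$
1=\sum_ly_l(x_l)=\E\,z_{\omega'}\Big(\sum_l\omega'_lx_l\Big)\leq C_0\,\E\Big\|\sum_l\omega'_lx_l\Big\|.
$$

We define the functions $z_{\omega'}$ stage by stage. For $\gamma\in\Delta$ put $z_{\omega'}(\gamma)=\rho((y_l(\gamma))_l)(\omega')$. Suppose (\ref{claim}) holds on $\Gamma_m$, and let $b$ be a block of stage $m+1$. The vectors $A(\omega)=(y_l(b,\omega))_l$ and $B(\omega')=U_bz_{\omega'}$ have norm at most $1$, the latter because $\eta C_0=1$. They satisfy (\ref{compatible}), since
$$
\E\,\omega_kA_l(\omega)=(R_by_l)_k=(U_by_l)_k=\E\,\omega'_lB_k(\omega').
$$
Let $z$ be given by Lemma~\ref{two} and put $z_{\omega'}(b,\omega)=z(\omega,\omega')$. Then (\ref{claim}) holds on $\Omega_b$, and $R_bz_{\omega'}=U_bz_{\omega'}$.
\end{proof}

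\section{The Kalton--Roberts theorem is sharp}\label{sec:sharp}

Suppose the finite-dimensional subspaces of $X^*$ embed into $L_1$ with bounded distortion. Then $X^{**}$ is a quotient of an $\mathscr L_\infty$-space, and the Kalton--Roberts theorem, together with local reflexivity, shows that $X$ is a $K$-space. One might try to repair the Problem by letting the distortion grow slowly with the dimension. No rate of growth will do.

\begin{theorem}\label{sharp}
Let $4\leq\lambda_1\leq\lambda_2\leq\cdots$ tend to infinity. There is a $c_0$-sum $X$ of finite-dimensional spaces such that $X$ is not a $K$-space and, for every $m$, each $m$-dimensional subspace of $X^*$ is $\lambda_m$-isomorphic to a subspace of $L_1$.
\end{theorem}

\begin{proof}
We repeat the construction with the inclusions $\ell_1^N\subset L_\infty(\Omega_N)$ given by the coordinate functions. Put $\eta_N=2/\lambda_m$, where $m\geq1$ is the least integer with $N\leq9^m$. The sequence $(\eta_N)$ is nonincreasing, is bounded by $1/2$, and tends to $0$.

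Start again with $\Gamma_0=\Delta$. A block of stage $n+1$ is now a list $b=(n+1;\gamma_1,\dots,\gamma_N)$ with $\gamma_k\in\Gamma_n$. It contributes to $\Gamma_{n+1}$ a new copy $A_b$ of the set of all functions $a:\Omega_N\to\{-1,1\}$. Let $\Gamma=\bigcup_n\Gamma_n$. Let $Y$ be the space of those $y\in\ell_\infty(\Gamma)$ such that, for every block $b$, there is $\mu_b\in L_1(\Omega_N)$ with
$$
y(b,a)=\E\,a\mu_b\quad\text{for all }a,\qquad\qquad\E\,\omega_k\mu_b=\eta_N\,y(\gamma_k)\quad(k\leq N).
$$
The function $\mu_b$ is unique and depends linearly on $y$, and
\begin{equation}\label{mu}
\eta_N\max_k|y(\gamma_k)|\leq\|\mu_b\|_{L_1}\leq\|y\|_\infty.
\end{equation}

Let $V$ be an $m$-dimensional subspace of $Y$. Its unit sphere has a $1/4$-net with at most $9^m$ points. Hence there are $\gamma_1,\dots,\gamma_N\in\Gamma$, with $N=9^m$, such that $\max_k|y(\gamma_k)|\geq\|y\|_\infty/2$ for all $y\in V$. By (\ref{mu}), the corresponding map $y\mapsto\mu_b$ embeds $V$ into $L_1$ with distortion at most $2/\eta_N=\lambda_m$.

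We next show that $Y$ contains arbitrarily slow finite families that peak on some set. For $0<s\leq1$ and $\|y\|_\infty\leq s$, let $\Lambda_sy$ vanish on $\Delta$ and put
$$
\Lambda_sy\,(b,a)=\E\,a\nu,\qquad\nu=\eta_N\,s\prod_{k\leq N}\big(1+\omega_k\,y(\gamma_k)/s\big).
$$
Here $\nu\geq0$, $\|\nu\|_{L_1}=\eta_Ns\leq s/2$ and $\E\,\omega_k\nu=\eta_Ny(\gamma_k)$. Changing one factor at a time, we also get
\begin{equation}\label{lift3}
|\Lambda_sy-\Lambda_sy'|\leq\min\Big(2\eta_N,\ \sum_{k\leq N}|y(\gamma_k)-y'(\gamma_k)|\Big)\quad\text{on }A_b.
\end{equation}
Let $P$ be the positive contraction which kills $\ell_1(\Delta)$ and sends $e_{(b,a)}$ to $N^{-1}\sum_ke_{\gamma_k}$. Given $\sigma>0$, let $\Phi^0$ be the family of Lemma~\ref{ribe}, restricted to $\mathscr C_P$, and put
$$
\Phi^{j+1}_v=\Lambda_{2^{-j}}\Phi^j_v,\qquad S_v=\sum_{j\geq0}\Phi^j_v.
$$
The series converges, since $\|\Phi^j_v\|_\infty\leq2^{-j}$. Adding up the functions $\nu$ shows that $S_v\in Y$. The family $S$ is finite, because $S_v$ is determined by $\Phi^0_v$, and it peaks on the same set as $\Phi^0$.

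Let $\sigma_j$ be the least number such that $\Phi^j$ is $\sigma_j$-slow. Then $\sigma_0\leq\sigma$ and $\sigma_j\leq2^{1-j}$. Fix $N_0$. Use the first bound in (\ref{lift3}) for the blocks with $N>N_0$, and the second one, together with $Pv\leq2v$, for the others. This gives
$$
\sigma_{j+1}\leq2\eta_{N_0}+2N_0\,\sigma_j.
$$
Since $N_0$ is arbitrary, induction shows that each $\sigma_j$ tends to $0$ as $\sigma\to0$. By dominated convergence, so does $\sum_j\sigma_j$. The family $S$ is $(\sum_j\sigma_j)$-slow on $\mathscr C_P$, and Remark~\ref{handle}(c) provides the required families.

As in the proof of Theorem~\ref{main}, we obtain finite-dimensional spaces $E_k$ with $E_k^*\subset Y$ and $\kappa(E_k)\geq k$. Their $c_0$-sum $X$ is not a $K$-space, and $X^*$ is the $\ell_1$-sum of the spaces $E_k^*$. If $V\subset X^*$ has dimension $m$, its projection $V_k$ into $E_k^*$ has dimension at most $m$. So there are linear maps $J_k:V_k\to L_1$ with $\|y\|/\lambda_m\leq\|J_ky\|\leq\|y\|$. Together they embed $V$ into $\ell_1(L_1)=L_1$ with distortion at most $\lambda_m$.
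\end{proof}

\section{Miscellaneous remarks and questions}\label{sec:closing}

\subsection{The approximation property}
Theorems~\ref{main} and~\ref{both} cannot be realized by one and the same space. Pisier \cite{p80} proved that if $X$ has the approximation property and both $X$ and $X^*$ have cotype 2, then $X$ is isomorphic to a Hilbert space, and Hilbert spaces are $K$-spaces. So the space of Theorem~\ref{both} fails the approximation property.

According to the recent preprint \cite{oai}, a space with the approximation property has nontrivial type as soon as it and its dual have finite cotype. It would follow that every counterexample to the Problem with the approximation property contains the spaces $\ell_\infty^n$ uniformly. None of our proofs depends on that result.

\subsection{Approximately affine functions}
Theorem~\ref{main} can be stated without mentioning quasi-Banach spaces. Let $F$ be the functional on $E_k$ produced by Lemma~\ref{criterion}. It is bounded on the unit ball of $E_k$, where it satisfies
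$$
\Big|F\Big(\frac{x+x'}2\Big)-\frac{F(x)+F(x')}2\Big|\leq Q(F)\leq\frac1{4k}.
$$
By (\ref{gap}), its uniform distance on that ball from every affine function is at least $1/4$. Thus the stability constant of Jensen's equation on a symmetric convex body, which is the Whitney constant of order two studied in \cite{bk}, is not controlled by the cotype 2 constant of the polar body.

\subsection{Two questions}
The growth of $\kappa(E_k)$ with the dimension that comes out of our proof is extremely slow, whereas $\kappa(\ell_1^n)$ is of order $\log n$. How large can $\kappa(E)$ be if $E$ has dimension $n$ and $C_2(E^*)\leq4$?

Our examples also say nothing about the classical spaces whose duals have cotype 2. The most interesting one is the space of compact operators on $\ell_2$. We do not know whether it is a $K$-space, but Theorem~\ref{main} shows that a proof would have to use more than the cotype of the trace class.

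\end{document}
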